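\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the chromatic numbers of Euclidean spaces with many forbidden distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H{o}s asked how fast the chromatic number of $\R^n$ can grow when $k$ distances are forbidden. We determine the order of growth for every fixed $n\ge4$: it is $\Theta(m_1^{-k})$, where $m_1$ is the supremum of the densities of measurable sets without unit distances. For $\Q^n$ with $n\ge5$ we obtain an asymptotic formula. The upper bound holds for all $n\ge2$, and in the plane it improves $7^k$ to $O(4.36^k)$.
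\end{abstract}

\section{Introduction}

Let $D$ be a set of positive numbers. A set $A\subset\R^n$ {\it avoids} $D$ if $|x-y|\notin D$ for all $x,y\in A$. The {\it chromatic number of the space with forbidden distances $D$} is
$$
\chi(\R^n;D)=\min\{m:\ \R^n=A_1\cup\ldots\cup A_m,\ \text{each } A_i \text{ avoids } D\}.
$$
The number $\chi(\Q^n;D)$ is defined likewise. Finding $\chi(\R^n)=\chi(\R^n;\{1\})$ is the Hadwiger--Nelson problem. Recent lower bounds in small dimensions include
$$
\chi(\R^2)\ge6~\cite{OAI},\quad \chi(\R^4)\ge11,\quad \chi(\R^5)\ge24,\quad \chi(\R^6)\ge52,\quad \chi(\R^{10})\ge729~\cite{Dav}.
$$

A standard source of such bounds is the inequality $\chi(G)\ge|V(G)|/\alpha(G)$ for a finite unit distance graph $G$. Cherkashin, Kulikov and Raigorodskii \cite{CKR} used it in dimensions 9--12, after finding the independence numbers of certain graphs on $(-1,0,1)$-vectors. The limit of this method is now known. Let $m_1=m_1(\R^n)$ be the supremum of the upper densities of measurable sets avoiding $\{1\}$, and put
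$$
\lambda_n=1/m_1(\R^n).
$$
Davies \cite[Theorem 1.1]{Dav} proved that for $n\ge4$ the supremum of the ratios $|V(G)|/\alpha(G)$ is exactly $\lambda_n$. We will use another part of the same theorem:

\begin{itemize}
\item[(D)] {\it Let $D$ be finite and nonempty, with $d^2\in\Q$ for all $d\in D$. If $n\ge4$, then $\chi(\R^n;D)$ is attained by measurable sets $A_i$. If $n\ge5$, then also $\chi(\Q^n;D)=\chi(\R^n;D)$.}
\end{itemize}

For one distance, it is not known how much the ratio bound loses. We show that for many distances it determines the answer. Put
$$
F_n(k)=\max_{|D|=k}\chi(\R^n;D).
$$
Erd\H{o}s (see \cite{Erd,CFG}) asked for the growth of $F_n(k)$ in $k$. The linear algebra method gives lower bounds that are polynomial in $k$, see \cite{Rai,Ber,Nas}. Bukh \cite{Bukh} showed that, for $n\ge2$, suitable sets of $k$ distances force at least $\lambda_n^k$ colors in any measurable coloring. Davies \cite{Dav} combined this with (D). Together with the product of $k$ rescaled colorings, this gives
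$$
\lambda_n^k\le F_n(k)\le\chi(\R^n)^k\qquad(n\ge4).
$$
Our main result is that the lower bound is sharp up to a constant factor.

\begin{theorem}\label{theo1}
For every $n\ge2$ there is a constant $C_n$ with the following property. For any set $D$ of $k$ distances, $\R^n$ can be covered by at most $C_n\lambda_n^k$ Borel sets avoiding $D$. Consequently, for all $n\ge4$ and $k\ge1$,
$$
\lambda_n^k\le F_n(k)\le C_n\lambda_n^k.
$$
\end{theorem}

Croft's construction \cite{Cro} gives $m_1(\R^2)>0.22936$. Halving the radii in a packing of unit balls of density $\Delta$ gives $m_1(\R^n)\ge2^{-n}\Delta$. Hence
$$
F_2(k)=O(4.36^k),\qquad F_3(k)=O(10.81^k),\qquad F_4(k)=O(25.94^k).
$$
For comparison, products of the best known colorings give $F_2(k)\le7^k$ and $F_3(k)\le15^k$, see \cite{Dav,Cou}.

Let $F_n'(k)$ be the maximum of $\chi(\R^n;D)$ over sets of $k$ distances with rational squares. By (D), for $n\ge5$ this is the largest chromatic number of $\Q^n$ with $k$ forbidden distances. Here we get an asymptotic formula.

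\begin{theorem}\label{theo2}
Let $n\ge4$. Then $F'_n(k+1)\ge\lambda_nF'_n(k)$ for all $k\ge1$, and there is a constant $c_n\ge\chi(\R^n)/\lambda_n$ such that
$$
F'_n(k)=(c_n+o(1))\lambda_n^k,\qquad k\to\infty.
$$
\end{theorem}

With the density bounds tabulated in \cite{Dav}, the first assertion gives
$$
F_4(2)\ge112,\qquad F_5(2)\ge569,\qquad F_6(2)\ge2695,
$$
whereas the bound $\lambda_n^2$ gives $103$, $561$ and $2686$.

Both theorems rest on the following statement. It says that a set avoiding one distance can be cheaply made to avoid an interval.

\begin{proposition}\label{prop1}
For every $n\ge2$ there are constants $C_0\ge1$ and $\alpha\in(0,1)$ with the following property. Let $0<\varepsilon<1$ and $\eta=\exp(-C_0\varepsilon^{-\alpha})$. Every measurable set $A\subset\R^n$ avoiding $\{1\}$ has a measurable subset $A'$ avoiding $[1-\eta,1+\eta]$ such that $A\setminus A'$ has measure at most $\varepsilon$ in each cube $z+[0,1)^n$, $z\in\Z^n$.
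\end{proposition}

The inequality $\alpha<1$ is essential, since it makes the losses from the different distances summable. Section~\ref{Pre} reduces Proposition~\ref{prop1} to a lemma, which is proved in Section~\ref{Main}. Theorems~\ref{theo1} and~\ref{theo2} are proved in Sections~\ref{T1} and~\ref{T2}.

Several ingredients come from earlier work. Combining Fourier decay on the sphere with a choice of scale goes back to Bourgain \cite{Bou}. The closest predecessors of Proposition~\ref{prop1} are Bukh's zooming-out and supersaturation arguments \cite{Bukh}. Colorings by random copies of an avoiding set were used by Larman and Rogers \cite{LR}, and the local lemma was applied to coverings of space by F\"uredi and Kang \cite{FK}. The selection by largest labels in Section~\ref{T1} is a variant of Mat\'ern's thinning \cite{Mat}.

We do not determine $\lambda_n$ or improve the bounds on $\chi(\R^n)$. For $n=2,3$, Theorem~\ref{theo1} and \cite{Bukh} give the exact order of growth for measurable colorings, but for arbitrary colorings we prove only the upper bound.

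\section{Some preliminaries and proof of Proposition \ref{prop1}}\label{Pre}

\subsection{Auxiliary definitions}

Fix $n\ge2$. The letter $C$ and the symbol $O(\cdot)$ involve constants depending only on $n$. We write $|X|$ for the measure of a set $X$ and $\|f\|$ for the $L^2$ norm. An {\it $\ell$-cube} is a set $\ell(z+[0,1)^n)$ with $z\in\Z^n$. A {\it power of two} may have a negative exponent.

Let $e$ be a unit vector and $0<s\le1$. Fix a smooth radial probability density supported in the ball $|z|\le1/2$ of $e^\perp\cong\R^{n-1}$. Let $\sigma_{e,s}$ be its image under the map
$$
z\mapsto sz+\sqrt{1-s^2|z|^2}\,e.
$$
This is a probability measure on the unit sphere. Every $p$ in its support satisfies
\begin{equation}\label{cap}
|p-e|\le s,\qquad 0\le1-p\cdot e\le s^2.
\end{equation}
Writing $\xi'$ for the projection of $\xi$ to $e^\perp$, we have
\begin{equation}\label{decay}
|\widehat{\sigma}_{e,s}(\xi)|\le C\bigl(1+s|\xi'|+s^2|\xi\cdot e|\bigr)^{-1/2}.
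\end{equation}
Indeed, up to an additive constant the phase is $s\xi'\cdot z+s^2(\xi\cdot e)\varphi_s(z)$, where $\varphi_s(z)=(\sqrt{1-s^2|z|^2}-1)/s^2$. The functions $\varphi_s$ have uniformly bounded derivatives and uniformly nondegenerate Hessians. So \eqref{decay} follows from the classical estimate, with exponent $(n-1)/2$, for hypersurfaces of nonzero Gaussian curvature \cite[Ch.~VIII, \S3]{St}.

For real $f,g\in L^2(\R^n)$ put
$$
I_{e,s}(f,g)=\iint f(z)g(z+p)\,dz\,d\sigma_{e,s}(p).
$$

\subsection{Heavy cubes}

Until the end of Section~\ref{Main}, $A$ is a measurable set avoiding $\{1\}$. Given $w>0$ and $0<\tau\le1$, call a $w$-cube $P$ {\it heavy} if $|A\cap P|\ge\tau|P|$.

\begin{lemma}\label{lem1}
If $U$ and $U'$ are finite unions of heavy $w$-cubes, then
$$
I_{e,s}(\one_U,\one_{U'})\le C\,\frac{\sqrt w}{\tau s}\sqrt{|U||U'|}.
$$
\end{lemma}

\paragraph{Proof of the lemma.} First let $h$ have mean zero on every $w$-cube. Put $G(z)=\int g(z+p)\,d\sigma_{e,s}(p)$. By \eqref{decay}, $|\widehat\sigma_{e,s}(\xi)|\le C(s^2|\xi|)^{-1/2}$. Since $|e^{it\cdot\xi}-1|\le\sqrt{2|t||\xi|}$, Plancherel's theorem gives $\|G(\cdot+t)-G\|\le Cs^{-1}\sqrt{|t|}\,\|g\|$. If $\overline G$ is obtained by averaging $G$ over each $w$-cube, then
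$$
\|G-\overline G\|^2\le w^{-n}\int_{[-w,w]^n}\|G(\cdot+t)-G\|^2dt\le Cws^{-2}\|g\|^2.
$$
As $I_{e,s}(h,g)=\int h\,(G-\overline G)$, we get $|I_{e,s}(h,g)|\le Cs^{-1}\sqrt w\,\|h\|\|g\|$. The same bound holds for $I_{e,s}(g,h)$.

Let $f=\one_A|P|/|A\cap P|$ on every $w$-cube $P\subset U$, and $f=0$ elsewhere. Define $f'$ from $U'$ in the same way. Both functions vanish outside $A$, so $I_{e,s}(f,f')=0$, and
$$
I_{e,s}(\one_U,\one_{U'})=I_{e,s}(\one_U-f,\one_{U'})+I_{e,s}(f,\one_{U'}-f').
$$
The function $\one_U-f$ has mean zero on every $w$-cube, and $\|\one_U-f\|^2\le\|f\|^2\le|U|/\tau$. The same is true for $U'$ and $f'$. The lemma follows.

\subsection{Basic lemma}

\begin{lemma}\label{lem2}
There are $\kappa\in(2,3)$ and $\tau_0\in(0,1)$, depending only on $n$, with the following property. Let $S\le1$ and $\tau\le\tau_0$ be powers of two, let $w=\tau^4S^2$, and let $H$ be the union of all heavy $w$-cubes. Then there is a function $\omega\ge0$ such that
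\begin{enumerate}
\item $\omega$ is constant on every $w$-cube and has mean at most $1$ on every $S$-cube;
\item $\omega(x)\omega(y)\ge\kappa^2$ whenever $x,y\in H$ and $\bigl||x-y|-1\bigr|\le w$.
\end{enumerate}
\end{lemma}

\paragraph{Proof of Proposition \ref{prop1} from Lemma \ref{lem2}.} Take an integer $J$ with $\tau=4^{-J}\le\tau_0$. Put $w_0=1$ and $w_j=\tau^4w_{j-1}^2$, so that $\log(1/w_J)=O(J2^J)$. For $j=1,\ldots,J$ apply Lemma~\ref{lem2} with $S=w_{j-1}$, obtaining $H_j$ and $\omega_j$. Let $\Omega=\omega_1\cdots\omega_J$. Integrating from the finest scale to the coarsest, we see that $\Omega$ has mean at most 1 on every $1$-cube. Define
$$
A'=A\cap H_1\cap\ldots\cap H_J\cap\{\Omega<\kappa^J\}.
$$
If $x,y\in A'$ and $\bigl||x-y|-1\bigr|\le w_J$, then $\Omega(x)\Omega(y)\ge\kappa^{2J}$, which is impossible. So $A'$ avoids $[1-w_J,1+w_J]$. In each $1$-cube, $A\setminus A'$ has measure at most $J\tau+\kappa^{-J}\le C\kappa^{-J}$.

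Choose the least admissible $J$ with $C\kappa^{-J}\le\varepsilon$. Since $\kappa>2$, we can fix $\alpha$ with $\log2/\log\kappa<\alpha<1$. Then $J2^J=O(\varepsilon^{-\alpha})$, as required.

\section{Proof of Lemma \ref{lem2}}\label{Main}

\subsection{Starting the proof}

The weight $\omega$ will be roughly the reciprocal of the local density of $H$. The local densities at two points a unit apart add up to at most about 1, which would give $\kappa\approx2$. To go beyond 2, we show that near equality forces $H$ to consist locally of parallel layers. One of the two points then lies in a small exceptional set, to which we give a little extra weight.

We choose constants in the following order: a small $\delta>0$, a large power of two $M$, and a small $\tau_0$. The construction uses the scales
\begin{equation}\label{scales}
v=SM^{1-2i},\qquad i=1,\ldots,M^2.
\end{equation}
Fix one such $v$ until Section~\ref{Fin}, and put
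$$
a=\frac1{1000n},\qquad s=\delta^3v,\qquad r=\delta s,\qquad r_1=\frac r{4\sqrt n},\qquad r_2=\frac{ar_1}{10n}.
$$
The ratio $S/r_2$ is bounded in terms of $n,\delta,M$. So, taking $\tau_0$ small, we may assume that
\begin{equation}\label{small}
w':=(1+2\sqrt n)w\le r_2^2/2.
\end{equation}
Also, for caps of radius $s$ or $r_2$ the coefficient in Lemma~\ref{lem1} is at most $C\tau S/r_2$, which can be made as small as we wish.

Let $W_x=x+[-3v,3v]^n$, and let $\theta(x)=|H\cap W_x|/|W_x|$.

\begin{definition}
Let $V$ be a $v$-cube, and let $V^+$ be the concentric cube with side $3v$. A unit vector $u$ is \textbf{flat} for $V$ if
$$
\int_{V^+}|\one_H(z+t)-\one_H(z)|\,dz\le13\cdot6^n\delta|V|
\quad\text{whenever } |t|\le r,\ |t\cdot u|\le r^2.
$$
\end{definition}

\subsection{The exceptional set}

We define a set $R\subset H$ separately in each $v$-cube $V$. If $V$ has no flat vector, put $R\cap V=\emptyset$. Otherwise fix a flat vector $u=u_V$, and let
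$$
\beta=\beta_V=\max\bigl\{r,\ \max\{\sin\angle(u,u'):\ u' \text{ is flat for } V\}\bigr\}.
$$
The inner maximum exists, because translations are continuous in $L^1$ and so the set of flat vectors is closed. We claim that
\begin{equation}\label{inv}
\int_V|\one_H(z+t)-\one_H(z)|\,dz\le C\delta|V|
\quad\text{whenever } |t|\le r/4,\ |t\cdot u|\le\beta r/4.
\end{equation}
If $\beta=r$, this follows from the flatness of $u$. Otherwise $\beta=\sin\angle(u,u')$ for some flat $u'$, and there is a unit vector $e_1\perp u'$ with $e_1\cdot u=\beta$. Put $t_1=(t\cdot u/\beta)e_1$ and $t_2=t-t_1$. Then $t_1\perp u'$, $t_2\perp u$ and $|t_1|,|t_2|\le r$. Since $V+t_1\subset V^+$, the triangle inequality gives \eqref{inv}.

Complete $u$ to an orthonormal frame. We use two families of half-open boxes aligned with this frame.
\begin{itemize}
\item The {\it plates} form a grid tiling of space. They have side $\beta r_1$ in the direction $u$ and side $r_1$ in the other directions.
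\item The {\it slices} are the cubes of a grid with side $r_2$, together with all boxes obtained from them by repeated halving in the direction $u$. Any two slices are nested or disjoint.
\end{itemize}
A point $x\in H\cap V$, lying in a plate $X$, belongs to $R$ if at least one of the following holds:
\begin{itemize}
\item[(a)] $x$ is within distance $r$ of the boundary of $V$;
\item[(b)] $|X\setminus H|>\sqrt\delta\,|X|$;
\item[(c)] the distance from $x$ to some facet of $X$ is at most $a$ times the side of $X$ perpendicular to this facet;
\item[(d)] $x$ lies in a slice $Y$ with $|H\cap Y|\le a|Y|$.
\end{itemize}

Let us estimate $|R\cap V|$. Condition (a) contributes $O(\delta)|V|$. If (a) fails, the plate and all slices containing $x$ lie in $V$, so we consider only such boxes. Condition (c) contributes at most $2na|V|$. Passing to maximal slices, we see that (d) contributes at most $a|V|$. Finally, \eqref{inv} applies to every $t\in X-X$, and $|X-X|=2^n|X|$. Therefore
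$$
\sum_{X\subset V}\frac{|X\cap H||X\setminus H|}{|X|}
\le\sum_{X\subset V}\frac1{|X|}\int_X\int_X|\one_H(z')-\one_H(z)|\,dz\,dz'\le C\delta|V|,
$$
and (b) contributes $O(\sqrt\delta)|V|$. For small $\delta$ we conclude that
\begin{equation}\label{rare}
|R\cap V|\le|V|/100.
\end{equation}

Put $\psi(t)=\min\{1/t,5\}$ for $0\le t\le1$, with $\psi(0)=5$, and define
$$
\omega_v(x)=\one_H(x)\psi(\theta(x))+\delta\one_R(x).
$$
We are going to prove that
\begin{equation}\label{prod}
\omega_v(x)\omega_v(y)\ge4+\delta/2\qquad\text{if } x,y\in H,\ \bigl||x-y|-1\bigr|\le w'.
\end{equation}
Fix such $x,y$. Put $e=(y-x)/|y-x|$ and $\Theta=\theta(x)+\theta(y)$. Since $\psi\ge1$, we have
\begin{equation}\label{amgm}
\psi(\theta(x))\psi(\theta(y))\ge\min\{5,\,4/\Theta^2\}.
\end{equation}

\subsection{The first case --- ``sparse''}

Suppose that $\Theta\le1-\delta$. Then \eqref{prod} follows at once from \eqref{amgm}.

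\subsection{The second case --- ``layers''}

Suppose that $\Theta>1-\delta$. Let $V$ and $V'$ be the $v$-cubes containing $x$ and $y$.

\paragraph{Step 1: the vector $e$ is flat for $V$ and for $V'$.} Put $N=(6v)^n$ and
$$
f=(\one_H-\tfrac12)\one_{W_x},\qquad f'=(\one_H-\tfrac12)\one_{W_y},
$$
so that $\|f\|^2=\|f'\|^2=N/4$. For $p$ in the support of $\sigma_{e,s}$ we have $|y-x-p|\le2s$. Hence $W_x$ and $W_y-p$ differ by a set of measure $O(\delta^3)N$. Apply Lemma~\ref{lem1} to the heavy cubes meeting $W_x$ and those meeting $W_y$. For small $\tau_0$ it gives $I_{e,s}(\one_{H\cap W_x},\one_{H\cap W_y})\le\delta^3N$. Expanding the product, we get
$$
I_{e,s}(f,f')=\Bigl(\frac14-\frac\Theta2+O(\delta^3)\Bigr)N.
$$
Since $|I_{e,s}(f,f')|\le N/4$, it follows that
\begin{equation}\label{sum}
\Theta\le1+O(\delta^3).
\end{equation}
Since $\Theta>1-\delta$, it also follows that $|I_{e,s}(f,f')|\ge(1-3\delta)\|f\|\|f'\|$. With the unitary normalization of $\widehat f$, the Cauchy--Schwarz inequality now gives
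$$
\int|\widehat f|^2\bigl(1-|\widehat\sigma_{e,s}|^2\bigr)\le6\delta\|f\|^2.
$$
Thus the integral of $|\widehat f|^2$ over the set where $|\widehat\sigma_{e,s}|^2\le1/2$ is at most $12\delta\|f\|^2$. Outside this set, $s|\xi'|+s^2|\xi\cdot e|\le C$ by \eqref{decay}. So there $|t\cdot\xi|=O(\delta)$ whenever $|t|\le r$ and $|t\cdot e|\le r^2$. For all such $t$,
$$
\|f(\cdot+t)-f\|^2\le\bigl(48\delta+O(\delta^2)\bigr)N/4\le13\delta N.
$$
Both $V^+$ and $V^++t$ lie in $W_x$, so $e$ is flat for $V$. The same argument with $f'$ shows that $e$ is flat for $V'$.

\paragraph{Step 2: at least one of $x,y$ belongs to $R$.} Suppose not. By symmetry we may assume that $\beta:=\beta_V\ge\beta_{V'}$. Put $u=u_V$ and $u'=u_{V'}$. By Step 1, the sines of the angles between $e$ and each of $u,u'$ are at most $\beta$. Hence for every vector $t$,
\begin{equation}\label{tilt}
|t\cdot e|\le|t\cdot u'|+\beta|t|,\qquad|t\cdot u|\le|t\cdot e|+\beta|t|.
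\end{equation}
Let $X$ be the plate of $V$ containing $x$. Let $Y$ be the slice of $V'$ containing $y$ whose side in the direction $u'$ lies in $(\beta r_2/2,\beta r_2]$. Then $|X|/|Y|\le2(10n/a)^n$, a bound depending only on $n$.

We claim that $Y-p\subset X$ for every $p$ in the support of $\sigma_{e,r_2}$. For $z\in Y$ write
$$
t=z-p-x=(z-y)+(y-x-p).
$$
We have $|z-y|\le\sqrt n\,r_2$, and \eqref{tilt} gives $|(z-y)\cdot e|\le(1+\sqrt n)\beta r_2$. By \eqref{cap}, \eqref{small} and the inequality $\beta\ge r_2$,
$$
|y-x-p|\le2r_2,\qquad|(y-x-p)\cdot e|\le2r_2^2\le2\beta r_2.
$$
Using \eqref{tilt} once more, we obtain
$$
|t|\le(\sqrt n+2)r_2\le ar_1,\qquad|t\cdot u|\le(2\sqrt n+5)\beta r_2\le a\beta r_1.
$$
As (c) fails for $x$, the point $x+t$ lies in $X$. This proves the claim.

Condition (b) fails for $x$, and (d) fails for $y$. So for small $\delta$ the claim gives
$$
I_{e,r_2}(\one_{H\cap X},\one_{H\cap Y})\ge|H\cap Y|-|X\setminus H|\ge a|Y|-\sqrt\delta\,|X|\ge a|Y|/2.
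$$
On the other hand, all sides of $X$ and $Y$ are at least $r_2^2/2\ge2\sqrt n\,w$. So the $w$-cubes meeting $X$ have total measure at most $2^n|X|$, and similarly for $Y$. By Lemma~\ref{lem1}, the left-hand side is at most $C(\tau S/r_2)|Y|$. For small $\tau_0$ this is a contradiction, and Step 2 is complete.

\vskip+0.2cm

Combining Step 2 with \eqref{amgm}, \eqref{sum} and $\psi\ge1$, we get
$$
\omega_v(x)\omega_v(y)\ge4-O(\delta^3)+\delta\ge4+\delta/2.
$$
Thus \eqref{prod} holds in both cases.

\subsection{Finishing the proof}\label{Fin}

Now let $v$ run over the scales \eqref{scales}, and write $\theta_v$ for $\theta$. Let $\widetilde\omega$ be the average of the $M^2$ functions $\omega_v$. By the Cauchy--Schwarz inequality, $\widetilde\omega$ also satisfies \eqref{prod}. It remains to bound its mean on an $S$-cube $Q$.

Let $\rho_\ell(x)$ be the density of $H$ in the $\ell$-cube containing $x$. The function $\one_H\psi(\rho_{Mv})$ has mean at most 1 on each $Mv$-cube, and $\psi$ is $25$-Lipschitz. Together with \eqref{rare}, this gives
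$$
\int_Q\omega_v\le\Bigl(1+\frac\delta{100}\Bigr)|Q|+25\int_Q|\theta_v-\rho_{Mv}|.
$$
The number $\theta_v(x)$ differs by $O(1/M)$ from the mean of $\rho_{v/M}$ over $W_x$. For all $x\in Q$ outside a set of measure $O(|Q|/M)$, the window $W_x$ lies in one $Mv$-cube, where $\rho_{Mv}$ is constant. Hence
$$
\int_Q|\theta_v-\rho_{Mv}|\le\int_Q|\rho_{v/M}-\rho_{Mv}|+O(|Q|/M).
$$
For the scales \eqref{scales}, the functions $\rho_{v/M}-\rho_{Mv}$ are successive differences of a martingale with values in $[0,1]$. So the sum of their squared norms in $L^2(Q)$ is at most $|Q|$, and the average of their norms in $L^1(Q)$ is at most $|Q|/M$. For large $M$, the mean of $\widetilde\omega$ on $Q$ is therefore at most $1+\delta/50$.

Define $\omega$ by averaging $\widetilde\omega/(1+\delta/50)$ over each $w$-cube. Let $x,y\in H$ and $\bigl||x-y|-1\bigr|\le w$. Then \eqref{prod} applies to every pair of points from the $w$-cubes of $x$ and $y$. Hence $\omega(x)\omega(y)\ge\kappa^2$, where
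$$
\kappa=\frac{\sqrt{4+\delta/2}}{1+\delta/50}\in(2,3).
$$
This proves Lemma~\ref{lem2}, and with it Proposition~\ref{prop1}.

\section{Proof of Theorem \ref{theo1}}\label{T1}

Initially every color is allowed at every point. We treat the distances from the largest to the smallest, shortening the lists of allowed colors each time.

\subsection{Shortening the lists}

Note that $m_1\le1/2$, since a set avoiding $\{1\}$ is disjoint from its translate by a unit vector. Fix an integer $q$ with $m_1^q\le(8\sqrt n)^{-n}$. We consider two pairs $(E,\mu)$:
$$
E=\{1\},\ \ \mu=m_1;\qquad\qquad E=[1,2],\ \ \mu=m_1^q.
$$

\begin{lemma}\label{lem3}
There is a constant $C_1=C_1(n)$ with the following property. Let $(E,\mu)$ be one of these pairs, and let
$$
d>0,\quad 0<\varepsilon\le\tfrac12,\quad 0<c\le d\exp(-C_1\varepsilon^{-\alpha}),\quad b\ge C_1\varepsilon^{-2}\log\frac d{\varepsilon c}.
$$
Suppose that each $c$-cube has a list of at least $b$ colors from a finite set. Then there are sublists of size at least $(1-\varepsilon)\mu b$ such that, for every color, the union of the cubes retaining this color avoids $dE$.
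\end{lemma}

\paragraph{Proof of the lemma.} By scaling, assume that $d=1$. Put $L=\lceil36n/\varepsilon\rceil$. If $C_1$ is large, there is a measurable set $B\subset[0,L)^n$ with
$$
|B|\ge(1-\varepsilon/4)\mu L^n
$$
which avoids the closed $2c\sqrt n$-neighborhood of $E$. For $E=\{1\}$, take a set avoiding $\{1\}$ with upper density greater than $(1-\varepsilon/8)m_1$. Translate it so that it has at least this density in $[0,L)^n$, and apply Proposition~\ref{prop1} with $\varepsilon m_1/8$ in place of $\varepsilon$. For $E=[1,2]$, intersect $[0,L)^n$ with a suitable translate of $4\Z^n+[0,1/(2\sqrt n)]^n$. This periodic set has density $(8\sqrt n)^{-n}$ and avoids $(1/2,3)$.

Identify the $c$-cubes with points of $\Z^n$. Let $Z$ be the set of cubes meeting $B$. Their union avoids $E$. Put
$$
h=\lceil2/c\rceil+1,\qquad T=\{-h,\ldots,\lceil L/c\rceil+h-1\}^n.
$$
Then $|T|\le((L+9)/c)^n$, and therefore $|Z|/|T|\ge(1-\varepsilon/2)\mu$.

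For each color $i$ and each $z\in\Z^n$, choose an independent uniform label $\ell_i(z)\in[0,1]$. Almost surely all labels are distinct. A cube $z$ retains a color $i$ from its list if the maximum of $\ell_i(z-t)$ over $t\in T$ is attained at a point $t\in Z$.

Suppose that two cubes $z,z'$ retain $i$ and contain points at a distance in $E$. Let $t,t'\in Z$ be the corresponding maximizers. Since $\|z-z'\|_\infty\le h$, we have $z-t\in z'-T$ and $z'-t'\in z-T$. Thus each of the two maximal labels is at most the other, so $z-t=z'-t'$. The pair of cubes $z,z'$ is then a translate of the pair $t,t'$, which contradicts the choice of $Z$. Hence the cubes retaining $i$ avoid $E$.

A given cube retains its colors independently, each with probability $|Z|/|T|$. By Hoeffding's inequality, it retains fewer than $(1-\varepsilon)\mu b$ colors with probability at most $\exp(-\varepsilon^2\mu^2b/2)$. This event shares labels with fewer than $2^n|T|\le(C/(\varepsilon c))^n$ other such events. If $C_1$ is large, the Lov\'asz local lemma \cite{EL} gives the required sublists for any finite family of cubes. Each cube has finitely many possible sublists, so compactness gives them for all cubes at once. The lemma is proved.

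\subsection{Passing through the distances}

Split $(0,\infty)$ into the ranges $[2^l,2^{l+1})$, $l\in\Z$, and form a sequence of {\it steps} as follows.
\begin{itemize}
\item If a range contains at most $q$ elements of $D$, each such element $d$ gives a step with scale $d$ and pair $(\{1\},m_1)$.
\item If a range contains more than $q$ elements of $D$, it gives one step with scale $2^l$ and pair $([1,2],m_1^q)$.
\end{itemize}
Let the scales be $d_1<\ldots<d_K$, with pairs $(E_j,\mu_j)$. The sets $d_jE_j$ cover $D$, and $\mu_1\cdots\mu_K\ge m_1^k$. Each range gives at most $q$ steps, so
\begin{equation}\label{growth}
d_i/d_j\ge2^{(i-j)/q-2}\qquad(i\ge j).
\end{equation}

Since $\alpha<1$, we can fix $\gamma>1$ with $\alpha\gamma<1$. Put $\varepsilon_j=(j+1)^{-\gamma}$. Let $t_j$ be the largest power of two not exceeding $d_j\exp(-C_1\varepsilon_j^{-\alpha})$, and let $c^{(j)}=\min_{j\le i\le K}t_i$. By \eqref{growth},
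$$
\log\frac{d_j}{c^{(j)}}\le\max_{i\ge j}\Bigl(C_1(i+1)^{\alpha\gamma}-\frac{i-j}q\log2\Bigr)+3\log2=O(j).
$$
This bound depends neither on $D$ nor on $K$. So there is a constant $b_0=b_0(n)\ge1$ such that
$$
b_j:=b_0\prod_{i=1}^j\frac1{(1-\varepsilon_i)\mu_i}\ge2^jb_0\ge C_1\varepsilon_j^{-2}\log\frac{d_j}{\varepsilon_jc^{(j)}}\qquad(1\le j\le K).
$$

Give every $c^{(K)}$-cube the same list of $\lceil b_K\rceil$ colors. For $j=K,K-1,\ldots,1$, apply Lemma~\ref{lem3} with the pair $(E_j,\mu_j)$ and the parameters $d_j,\varepsilon_j,c^{(j)},b_j$. After step $j$, all lists have size at least $b_{j-1}$. For $j>1$, each $c^{(j)}$-cube is a union of $c^{(j-1)}$-cubes, which inherit its list.

At the end every list is nonempty, and the cubes retaining any one color avoid all the sets $d_jE_j$. We have covered $\R^n$ by
$$
\lceil b_K\rceil\le1+b_0\lambda_n^k\prod_{j=1}^\infty(1-\varepsilon_j)^{-1}
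$$
Borel sets avoiding $D$. The product converges because $\gamma>1$. This proves the upper bound. The lower bound is due to Davies \cite[Theorem 1.2]{Dav}, and it also follows from the next section.

\section{Proof of Theorem \ref{theo2}}\label{T2}

Let $D$ be a set of $k$ distances with rational squares such that $\chi(\R^n;D)=b=F'_n(k)$. By the de Bruijn--Erd\H{o}s theorem \cite{BE}, some finite set $P\subset\R^n$ cannot be covered by fewer than $b$ sets avoiding $D$. Put $m=\lceil\lambda_nb\rceil-1$. Since $mm_1<b$, we can choose $\varepsilon\in(0,1)$ with
\begin{equation}\label{eps}
mm_1<b\,(1-m|P|\varepsilon),
\end{equation}
where $|P|$ is the number of points in $P$. Let $\eta$ be given by Proposition~\ref{prop1}. Take a positive integer $d\notin D$ with $\operatorname{diam}P\le\eta d$. We claim that $\chi(\R^n;D\cup\{d\})>m$.

Suppose otherwise. By (D) and scaling, there are measurable sets $A_1,\ldots,A_m$ which cover $\R^n$ and avoid $d^{-1}D\cup\{1\}$. Let $A'_i\subset A_i$ be given by Proposition~\ref{prop1}, and put
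$$
B_i=\bigcup_{p\in P}(A'_i-p/d).
$$
The set $A'_i$ avoids $[1-\eta,1+\eta]$, and $P/d$ has diameter at most $\eta$. So $B_i$ avoids $\{1\}$, and its upper density is at most $m_1$.

Every translate $x+P/d$ meets at least $b$ of the sets $A_i$. For all $x$ outside a set of upper density at most $m|P|\varepsilon$, this translate misses all the sets $A_i\setminus A'_i$. Each such $x$ lies in at least $b$ of the sets $B_i$. Comparing densities, we get $mm_1\ge b(1-m|P|\varepsilon)$, contrary to \eqref{eps}.

Thus $F'_n(k+1)\ge\lambda_nF'_n(k)$. The sequence $F'_n(k)/\lambda_n^k$ is nondecreasing, its first term is $\chi(\R^n)/\lambda_n$, and it is bounded by Theorem~\ref{theo1}. Hence it converges, and Theorem~\ref{theo2} follows.

\end{document}
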